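\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=0pt}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}

\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\D}{\,\mathrm d}
\newcommand{\g}{\mathfrak g}
\newcommand{\orb}{\mathcal O}
\newcommand{\Q}{\mathscr Q}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
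\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\RE}{Re}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title{Strict quantization of arbitrary coadjoint orbits\\ of semisimple groups, without poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct continuous invariant products $*_\hbar$ on the space of all holomorphic functions on an arbitrary coadjoint orbit of a complex connected semisimple Lie group. They are defined and holomorphic for all $\hbar\neq0$. For any two holomorphic functions the product has a full asymptotic expansion as $\hbar\to0$ in the slit plane, and every invariant formal star product with continuous coefficients occurs as such an expansion. By restriction we quantize all coadjoint orbits of real connected semisimple Lie groups. Already for $\mathrm{SL}_2(\C)$, the domain of holomorphy cannot be enlarged to contain $\hbar=0$. The construction combines the universal quantization of Namikawa and Losev with an equivariant factorial estimate for its structure constants.
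\end{abstract}
\noindent{\small\textbf{Mathematics Subject Classification (2020)}: 53D55, 17B08, 30E15, 46H05.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

To quantize a classical mechanical system, one replaces its Poisson algebra of observables by non-commutative algebras that depend on Planck's constant $\hbar$. In \emph{formal deformation quantization} \cite{BFFLS} the new product is a power series $f\star g=\sum_r\hbar^rC_r(f,g)$ with $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=\I\{f,g\}$. A \emph{strict quantization} should provide actual products $*_\hbar$ on a large space of functions, from which $\star$ is recovered as $\hbar\to0$.

One way to obtain such products, proposed by Beiser and Waldmann \cite{BW}, is to complete an algebra of polynomials in a locally convex topology. The Moyal product \cite{OMMY} and the Gutt product \cite{ESW} extend in this way to entire functions of restricted growth. Barmeier and Schmitt \cite{BS} treat a class of polynomial Poisson structures on vector spaces, and reach all entire functions for several of them. The introduction of \cite{Heins} contains a recent list of the known examples.

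For coadjoint orbits, the most general result that we know of is due to Schmitt \cite{Schmitt}. He proved that on a \emph{semisimple} orbit $\orb$ of a complex semisimple group the product of Alekseev and Lachowska \cite{AL} extends continuously to the space $\Hol(\orb)$ of all holomorphic functions, provided that $\hbar$ avoids a countable set of poles accumulating at $0$. The link with the formal star product is made there for polynomials, whose products are rational in $\hbar$. A semiclassical limit on the whole completion was proved for the hyperbolic disc by Kraus, Roth, Sch\"otz and Waldmann \cite{KRSW}. A full asymptotic expansion in sectors was proved for the semisimple orbits of $\mathrm{SL}_2(\C)$ by Heins, Moucha, Roth and Sugawa \cite[Theorem 6.8]{HMRS}.

Our first result drops the semisimplicity of the orbit, has no poles, and gives the asymptotic expansion for all holomorphic functions. For $0<\varepsilon<\pi$ let
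\[
\Sigma_\varepsilon=\{\hbar\in\C\mid 0<\abs\hbar\le1,\ \abs{\arg\hbar}\le\pi-\varepsilon\}\,.
\]

\begin{maintheorem}\label{main:1}
Let $\orb\subseteq\g^*$ be any coadjoint orbit of a complex connected semisimple Lie group $G$. There are continuous, associative, $G$-invariant products $*_\hbar$ on $\Hol(\orb)$ with unit $1$, defined for all $\hbar\in\C\setminus\{0\}$ and holomorphic in $\hbar$, with the following properties.
\begin{enumerate}
\item There is a formal star product $\sum_r\hbar^rC_r$ on $\Hol(\orb)$ with continuous $C_r$ such that for every $r$, every $\varepsilon$ and every compact $L\subseteq\orb$ there are a compact $L'\subseteq\orb$ and a constant $C$ with
\[
\sup_L\Big|f*_\hbar g-\sum_{k<r}\hbar^kC_k(f,g)\Big|\le C\abs\hbar^r\sup_{L'}\abs f\,\sup_{L'}\abs g
\]
for all $f,g\in\Hol(\orb)$ and all $\hbar\in\Sigma_\varepsilon$.
\item $Z*_\hbar f-f*_\hbar Z=\I\hbar\{Z,f\}$ for all $Z\in\g$ and $f\in\Hol(\orb)$.
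\end{enumerate}
\end{maintheorem}

Families of products with an expansion as in \textit{i.)} will be called strict quantizations, see Definition~\ref{def:strict}. We also determine exactly which expansions occur. Write $\C[\orb]$ for the algebra of regular functions on $\orb$.

\begin{maintheorem}\label{main:2}
Let $\orb$ be as above. A $G$-invariant formal star product on $\C[\orb]$ is the expansion of a $G$-invariant strict quantization of $\orb$ if and only if its coefficients are continuous for locally uniform convergence. Every $G$-invariant formal star product on $\C[\orb]$ is equivariantly equivalent to one with this property.
\end{maintheorem}

Holomorphic bidifferential operators are continuous. So on a semisimple orbit the formal star product of \cite{AL,Schmitt} is itself the expansion of a family without poles.

Now let $\orb$ be a real orbit. Following \cite{Schmitt}, let $\mathcal A(\orb)$ be the Fr\'echet space of those functions on $\orb$ that extend holomorphically to the complexified orbit.

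\begin{maintheorem}\label{main:3}
For any coadjoint orbit $\orb$ of a real connected semisimple Lie group $G$ there is a $G$-invariant strict quantization on $\mathcal A(\orb)$, defined for all $\hbar\neq0$. If $\orb$ is semisimple, its expansion can be prescribed to be any $G$-invariant bidifferential star product on $\orb$.
\end{maintheorem}

The parameter domain $\C\setminus\{0\}$ is optimal.

\begin{maintheorem}\label{main:4}
Let $\orb$ be a non-zero semisimple coadjoint orbit of $\mathrm{SL}_2(\C)$. There is no family of continuous, associative, invariant products on $\Hol(\orb)$ with unit $1$ that is holomorphic on a disc around $\hbar=0$ and has a formal star product as its Taylor series.
\end{maintheorem}

By Riemann's theorem on removable singularities, the expansion in Main Theorem~\ref{main:1} therefore cannot in general be uniform on a punctured disc. Excluding the negative real axis is only a convention, and any other ray would do.

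The algebraic input is the universal quantization of Namikawa and Losev \cite{Na1,Na2,Losev}, which we use without proof. We show that in a suitable equivariant ordering the coefficient of $\hbar^k$ in a product of total degree $N$ is bounded by $C^NN^k$. For enveloping algebras, estimates of this kind are in \cite{ESW}. We then absorb the factor $N^k$ by rescaling the functions of degree $n$ by a factor of size $(1+n\abs\hbar)^n$. This imitates the Pochhammer symbols in the formulas of \cite{BW,KRSW,Schmitt}, whose zeros cause the poles. Our factors have the same size, but they have no zeros and their asymptotic expansion is $1$.

Some features of \cite{Schmitt} are not retained. Our products depend on choices, and on semisimple orbits they are not the products of \cite{Schmitt}. We make no claim about rationality in $\hbar$, about $^*$-involutions, or about separation of variables at a fixed $\hbar$. On orbits that are not semisimple we do not claim that the $C_r$ can be chosen bidifferential; compare the non-locality result of Astashkevich and Brylinski \cite{AB} for minimal nilpotent orbits.

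\subsubsection*{Contents}
Section~\ref{sec:prelim} contains the definitions and the results that we quote. In Section~\ref{sec:formal} we choose an equivariant ordering and describe all invariant formal star products. Section~\ref{sec:cont} contains the estimates and the proofs of Main Theorems~\ref{main:1}, \ref{main:2} and~\ref{main:4}. It also treats the Gutt and Moyal products. Real orbits are the subject of Section~\ref{sec:real}.

\subsubsection*{Notation}
Except in Section~\ref{sec:real}, $G$ is a complex connected semisimple Lie group, possibly trivial, with Lie algebra $\g$. We fix a maximal compact subgroup $K$ with normalized Haar measure, and a Borel subgroup with unipotent radical $U$. Elements of $\g$ are linear functions on $\g^*$, with $\{Y,Z\}=[Y,Z]$. Spaces of holomorphic functions carry the topology of locally uniform convergence. We write $\C^\times=\C\setminus\{0\}$. A \emph{test set} is either a compact subset of $\C^\times$ or one of the sectors $\Sigma_\varepsilon$. The letter $C$ denotes constants $\geq 1$ that may change from line to line.

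\section{Preliminaries}\label{sec:prelim}

In this section we fix our notion of strict quantization, recall some function theory, and attach a graded family of algebras to every coadjoint orbit.

\subsection{Formal and strict quantizations}

A \emph{formal star product} on a Poisson algebra $\Lambda$ is an associative $\C[[\hbar]]$-bilinear product $\star=\sum_r\hbar^rC_r$ on $\Lambda[[\hbar]]$ with unit $1$, such that $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=\I\{f,g\}$. An \emph{equivalence} from $\star$ to $\star'$ is a series $T=\id+\sum_{k\ge1}\hbar^kT_k$ of linear maps with $T(f\star g)=Tf\star'Tg$. It satisfies $T1=1$. If $\Lambda$ consists of holomorphic functions, we call $\star$ \emph{continuous} if all $C_r$ are continuous.

\begin{definition}\label{def:strict}
A family $(M_\hbar)_{\hbar\in\C^\times}$ of multilinear maps on a Fr\'echet space is \emph{regular} if
\begin{enumerate}
\item it is holomorphic in $\hbar$ for fixed arguments, and equicontinuous on compact subsets of $\C^\times$,
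\item there are continuous multilinear maps $M^{(k)}$ such that, for all $r\ge0$ and all $\varepsilon$, the maps $\hbar^{-r}(M_\hbar-\sum_{k<r}\hbar^kM^{(k)})$ with $\hbar\in\Sigma_\varepsilon$ are equicontinuous.
\end{enumerate}
The series $\sum_k\hbar^kM^{(k)}$ is its \emph{expansion}. A \emph{strict quantization} of a complex Poisson variety $X$ is a regular family of associative products on $\Hol(X)$ with unit $1$ whose expansion restricts to a formal star product on $\C[X]$.
\end{definition}

Sums and compositions of regular families are regular, and their expansions are the sums and compositions of the expansions.

\subsection{Holomorphic functions}

\begin{lemma}\label{lem:criterion}
Let $X\subseteq\C^m$ be a reduced affine variety with coordinate functions $y_1,\dots,y_m$. Then $\C[X]$ is dense in the Fr\'echet space $\Hol(X)$. A linear map $T$ from $\C[X]$ to a Fr\'echet space is continuous if for every continuous seminorm $p$ there is a $C$ with $p(Ty^I)\le C^{\abs I+1}$ for all $I\in\mathbb N_0^m$.
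\end{lemma}

\begin{proof}
By Cartan's Theorem B and the open mapping theorem, $\Hol(X)$ is the topological quotient of $\Hol(\C^m)$ by the ideal $\mathcal I$ of functions vanishing on $X$. This gives the density. The polynomials vanishing on $X$ generate the analytic ideal sheaf of $X$ \cite[Proposition 4]{Serre}, so by Theorem B they generate $\mathcal I$, and hence they are dense in $\mathcal I$. By the hypothesis and Cauchy's estimates, $P\mapsto T(P|_X)$ extends continuously from polynomials to $\Hol(\C^m)$. The extension vanishes on $\mathcal I$ and descends to $\Hol(X)$.
\end{proof}

\begin{lemma}\label{lem:automatic}
For $X$ as above, the coefficients of any equivalence between two continuous formal star products on $\C[X]$ are continuous.
\end{lemma}

\begin{proof}
Assume that $T_1,\dots,T_{k-1}$ are continuous. Comparing coefficients of $\hbar^k$ shows that $b(f,g)=T_k(fg)-T_k(f)g-fT_k(g)$ is continuous. Given a compact $L$, choose a compact $L'\supseteq L$ and $C$ with $\sup_L\abs{b(f,g)}\le C\sup_{L'}\abs f\sup_{L'}\abs g$. Let $M\ge1$ bound all $y_j$ and $T_ky_j$ on $L'$. Since $T_k1=0$, induction on $\abs I$ gives $\sup_L\abs{T_ky^I}\le\abs I(1+C)M^{\abs I}$. Now apply Lemma~\ref{lem:criterion}.
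\end{proof}

The boundary of a coadjoint orbit $\orb$ of $G$ is a finite union of orbits, and all orbits have even dimension. Hence $X=\Spec\C[\orb]$ is the normalization of the closure of $\orb$, and $X\setminus\orb$ has codimension at least $2$. By Riemann's extension theorem for normal spaces and the open mapping theorem, restriction is an isomorphism of Fr\'echet spaces
\begin{equation}\label{eq:hartogs}
\Hol(X)\cong\Hol(\orb)\,.
\end{equation}
Finite dimensional holomorphic representations of $G$ are algebraic, so $\C[\orb]$ is the space of $G$-finite vectors in $\Hol(\orb)$. In particular it is preserved by all invariant bilinear operations on $\Hol(\orb)$.

\subsection{Graded families and coadjoint orbits}

\begin{definition}\label{def:family}
A \emph{$G$-family of weight $d\ge1$} is a graded associative unital algebra $\Q=\bigoplus_{n\ge0}\Q_n$ with central homogeneous elements $s=(s_1,\dots,s_q)$ of positive degrees and $t$ of degree $d$, such that
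\begin{enumerate}
\item $\Q$ is a free graded module over the polynomial ring $\C[s,t]$,
\item $\Q/t\Q$ is commutative, and $A=\Q/(s,t)$ is finitely generated with $A_0=\C$,
\item $G$ acts rationally on $\Q$ by graded $\C[s,t]$-algebra automorphisms.
\end{enumerate}
\end{definition}

For $\xi\in\C^q$ the \emph{fibre} $A^\xi=\Q/(s-\xi,t)$ is a Poisson algebra, with the bracket induced by $t^{-1}[\,\cdot\,,\cdot\,]$. The images $F_n$ of $\Q_{\le n}$ filter it, and $\{F_n,F_{n'}\}\subseteq F_{n+n'-d}$. We call $\Q$ \emph{versal at $\xi$} if every Poisson deformation of $A^\xi$ over $\C[\epsilon]/(\epsilon^2)$ is isomorphic to the pullback of $\Q/t\Q$ along $s\mapsto\xi+\epsilon\eta$ for some $\eta\in\C^q$.

A \emph{conical symplectic singularity} is a normal affine variety $\Spec A$ with symplectic singularities in the sense of Beauville, where $A$ is non-negatively graded with $A_0=\C$ and the Poisson bracket is homogeneous of negative degree. A \emph{filtered Poisson deformation} of $A$ is a filtered Poisson algebra whose associated graded Poisson algebra is identified with $A$. We quote two results.

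\begin{theorem}[Namikawa, Losev]\label{thm:NL}
Let $\Spec A$ be a conical symplectic singularity with bracket of degree $-1$.
\begin{enumerate}
\item There is a graded Poisson algebra $\mathscr P$, free over a positively graded, Poisson central polynomial subalgebra $\C[s]$, with $\mathscr P/(s)=A$. Every Poisson deformation of $A$ over a local Artin algebra is a pullback of $\mathscr P$. Every filtered Poisson deformation of $A$ is isomorphic, as a filtered Poisson algebra, to some $\mathscr P/(s-\xi)$.
\item There is a filtered associative $\C[s]$-algebra $\mathscr D$ with $\gr\mathscr D=\mathscr P$ as graded Poisson $\C[s]$-algebras.
\end{enumerate}
\end{theorem}

For \textit{i.)} see \cite[\S5]{Na1}, \cite{Na2} and \cite[Proposition 2.12]{Losev}. For \textit{ii.)} see \cite[\S3.2, Proposition 3.5]{Losev} or \cite[Theorem 1.1]{ACET}.

\begin{theorem}[{Losev \cite[\S1.3, Theorem 4.4 and \S\S4.3--4.5]{Losev}}]\label{thm:L}
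For every coadjoint orbit $\orb$ of $G$, the algebra $\C[\orb]$ is a filtered Poisson deformation of a conical symplectic singularity with bracket of degree $-1$, and the linear functions have filtration degree at most $1$.
\end{theorem}

Explicitly, $\orb$ is birationally induced from a character $\lambda$ of the Levi factor $\mathfrak l$ of a parabolic subalgebra $\mathfrak p$ and a birationally rigid nilpotent orbit $\orb'\subseteq\mathfrak l^*$. The varieties $Y_z=G\times^P(\{z\lambda\}\times\Spec\C[\orb']\times\mathfrak p^\perp)$ with $z\in\C$ form a graded Poisson deformation of $Y_0$, which is a $\mathbb Q$-factorial terminalization of the conical symplectic singularity $\Spec\C[Y_0]$. One has $\gr\C[Y_1]=\C[Y_0]$. The moment map has degree $1$ and maps $Y_1$ properly and birationally onto the closure of $\orb$, so $\C[Y_1]=\C[\orb]$.

\begin{proposition}\label{prop:family}
Let $G$ be simply connected and let $\orb$ be a coadjoint orbit. There is a $G$-family $\Q$ of weight $1$, versal at $0$ and with $A^G=\C$, that has a fibre $A^\xi$ equivariantly Poisson isomorphic to $\C[\orb]$. An element $Z\in\g$ acts on $\Q$ by $t^{-1}[\mu(Z),\,\cdot\,]$, where $\mu\colon\g\to\Q_1$ is equivariant and $\mu(Z)$ maps to $Z\in\C[\orb]$.
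\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:NL} to the singularity from Theorem~\ref{thm:L}, and let $\Q$ be the Rees algebra of $\mathscr D$ with Rees parameter $t$. It has no $t$-torsion and $\Q/t\Q=\mathscr P$. So it is free over $\C[s,t]$, it is versal at $0$, and some fibre $A^\xi$ is $\C[\orb]$.

With the bracket $t^{-1}[\,\cdot\,,\cdot\,]$, the map $\Q_0\oplus\Q_1\to F_1$ is a surjection of finite dimensional Lie algebras. By Levi's theorem the homomorphism $\g\to F_1$ lifts to a homomorphism $\mu$, which takes values in $\Q_1$ because $\g=[\g,\g]$. The derivations $t^{-1}[\mu(Z),\,\cdot\,]$ are $\C[s,t]$-linear and preserve the finite dimensional spaces $\Q_n$. They therefore integrate to an action of $G$. On $A^\xi$ they induce $\{Z,\,\cdot\,\}$, which is the infinitesimal action of $\g$ on $\C[\orb]$. Finally $A=\gr A^\xi$ is isomorphic to $\C[\orb]$ as a $G$-module, so $A^G=\C$.
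\end{proof}

\section{Formal quantization of complex coadjoint orbits}\label{sec:formal}

In this section $\Q$ is an arbitrary $G$-family. In Subsection~\ref{sub:ordering} we identify it equivariantly with $A[s,t]$ and obtain formal star products on its fibres. In Subsection~\ref{sub:class} we show that a versal family produces all invariant formal star products up to equivalence.

\subsection{An equivariant ordering}\label{sub:ordering}

Equivariant splittings exist by complete reducibility, but we will need estimates for a splitting and for its inverse. We therefore construct one explicitly on highest weight vectors.

The algebra $A^U$ is finitely generated \cite[Theorem 9.4]{Grosshans}. Choose generators $x_1,\dots,x_p$ that are non-zero, homogeneous of positive degree, and of weights $\nu_1,\dots,\nu_p$. Extend them to homogeneous elements $x_1,\dots,x_m$ that span the $G$-module generated by $x_1,\dots,x_p$. These generate a $G$-stable subalgebra containing $A^U$, so they generate $A$. Let $\hat x_j\in\Q$ be the image of $x_j$ under a fixed graded equivariant linear section of $\Q\to A$. Write $\hat x^I=\hat x_1^{I_1}\cdots\hat x_m^{I_m}$, and let $\deg I$ be the degree of this element.

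Order the exponents lexicographically: $J\prec I$ if $J_j<I_j$ at the largest index $j$ where they differ. Call $I$ \emph{standard} if $x^I\in A$ is not a linear combination of the $x^J$ with $J\prec I$. The standard monomials form a basis of $A$. If $I$ involves only the first $p$ variables, then so does every $J\prec I$. Hence the standard monomials in $x_1,\dots,x_p$ form a basis of $A^U$.

By the graded Nakayama lemma, the $\hat x^I$ with $I$ standard form a $\C[s,t]$-basis of $\Q$. So $x^I\mapsto\hat x^I$ defines a graded $\C[s,t]$-linear isomorphism
\[
\Phi_0\colon A[s,t]\to\Q\,.
\]
It maps $A^U[s,t]$ into $\Q^U$ and preserves weights there. As $A[s,t]$ and $\Q$ are isomorphic graded $G$-modules, counting dimensions gives $\Phi_0(A^U[s,t])=\Q^U$. Thus there is a unique $G$-equivariant isomorphism
\[
\Phi\colon A[s,t]\to\Q\qquad\text{with}\qquad\Phi=\Phi_0\ \text{ on }A^U[s,t]\,.
\]
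It is graded and $\C[s,t]$-linear, it is the identity modulo $(s,t)$, and $\Phi(1)=1$.

By Dickson's lemma there is a finite set $\mathcal M$ of non-standard exponents such that every non-standard $I$ satisfies $I-M\in\mathbb N_0^m$ for some $M\in\mathcal M$. In $\Q$ we have finitely many homogeneous relations
\begin{align}
\hat x_j\hat x_i&=\hat x_i\hat x_j+t\,r_{ij}&&(i<j)\,,\label{eq:rel1}\\
\hat x^M&=\textstyle\sum_Jc_{MJ}\,\hat x^J+r_M&&(M\in\mathcal M)\,.\label{eq:rel2}
\end{align}
Here $J$ runs over the standard exponents with $J\prec M$ and $\deg J=\deg M$, and $c_{MJ}\in\C$, $r_{ij}\in\Q$, $r_M\in(s,t)\Q$.

For $a,b\in A$ write
\begin{equation}\label{eq:B}
\Phi^{-1}(\Phi(a)\Phi(b))=\sum_{\alpha,k}s^\alpha t^kB_{\alpha,k}(a,b)\,.
\end{equation}
The maps $B_{\alpha,k}$ are equivariant and lower the total degree by $\deg s^\alpha+dk$. Substituting $s=\zeta\in\C^q$ and $t=\tau\in\C$ gives an associative $G$-invariant product $\circ_{\zeta,\tau}$ on the vector space $A$, with unit $1$. From now on we use $\Phi$ to identify every fibre $A^\xi$ with $A$ as a vector space. Its product is then $\circ_{\xi,0}$, and $F_n=A_{\le n}$. Let $y_j\in A^\xi$ be the image of $\hat x_j$. The standard monomials $y^I$ with $\deg I\le n$ form a basis of $F_n$.

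A \emph{formal path} through $\xi$ is a series $\xi(\hbar)\in\xi+\hbar\,\C^q[[\hbar]]$. It defines a $G$-invariant formal star product on $A^\xi$ by
\[
\star_{\xi(\hbar)}=\circ_{\xi(\hbar),\I\hbar}\,.
\]

\subsection{The invariant formal star products}\label{sub:class}

Let $\pi_\zeta$ be the pair consisting of the product and the bracket of $A^\zeta$, viewed as bilinear maps on $A$. A \emph{cocycle} for $\pi_\xi$ is a pair $\Delta=(\Delta^+,\Delta^-)$ of bilinear maps such that $\pi_\xi+\epsilon\Delta$ is a Poisson algebra structure with unit $1$ modulo $\epsilon^2$. This is a linear condition on $\Delta$. The directional derivatives $\partial_\eta\pi_\xi$ are cocycles. So are the \emph{coboundaries}
\[
(\delta_\xi T)(f,g)=\pi_\xi(Tf,g)+\pi_\xi(f,Tg)-T\pi_\xi(f,g)\,,
\]
where $T$ is linear and $T1=0$. Versality at $\xi$ means that every cocycle is of the form $\partial_\eta\pi_\xi+\delta_\xi T$.

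\begin{lemma}\label{lem:versal}
If $\Q$ is versal at $0$, then it is versal at every $\xi$.
\end{lemma}

\begin{proof}
Say that $\Delta$ has degree $\le l$ if $\Delta^+(F_n,F_{n'})\subseteq F_{n+n'+l}$ and $\Delta^-(F_n,F_{n'})\subseteq F_{n+n'-d+l}$ for all $n,n'$.

We first show that a cocycle $\Delta$ has finite degree after subtracting a coboundary. Write $y^I+\epsilon h_I$ for the monomial in the $y_j$ formed with the deformed product. Define $T$ by $Ty^I=h_I$ for standard $I$. Divisors of standard monomials are standard, so conjugating by $\id+\epsilon T$ reduces us to the case that $h_I=0$ for all standard $I$. Choose $l$ so large that
\[
h_M\in F_{\deg M+l}\quad(M\in\mathcal M)\,,\qquad\Delta^-(y_i,y_j)\in F_{\deg x_i+\deg x_j-d+l}\,.
\]
By \eqref{eq:rel2} we have $y^M=\sum_Jc'_Jy^J$, where each $J$ is standard and either has smaller degree than $M$, or has the same degree and satisfies $J\prec M$. Multiplying by the deformed monomial with exponent $I-M$ gives
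\[
h_I=\textstyle\sum_Jc'_J\,h_{J+I-M}+h_M\,y^{I-M}\,.
\]
By induction $h_I\in F_{\deg I+l}$ for all $I$. Since $\Delta^+(y^I,y^J)=h_{I+J}$ for standard $I$ and $J$, this is the required bound for $\Delta^+$. It says that the spaces $F_n+\epsilon F_{n+l}$ filter the deformed algebra. The Leibniz rule then gives the bound for $\Delta^-$.

Now let $\Delta$ have degree $\le l$, with $l\in\mathbb Z$. The top homogeneous component of $\pi_\xi$ is $\pi_0$, so the degree $l$ component of $\Delta$ is a cocycle for $\pi_0$. It therefore equals $\partial_\eta\pi_0+\delta_0T$. Taking homogeneous components, we may assume that $T$ has degree $l$ and that $\eta_i=0$ unless $\deg s_i=-l$. Then $\Delta-\partial_\eta\pi_\xi-\delta_\xi T$ has degree $\le l-1$. Repeat this for $l-1,l-2,\dots$. Only finitely many of the vectors $\eta$ are non-zero, and only finitely many of the maps $T$ are non-zero on a given $A_n$. Summing them represents $\Delta$ as required.
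\end{proof}

The next proof is the usual order by order argument, compare \cite{BBG}. Since $A^\xi$ may be singular, we run it for the symmetric and antisymmetric parts of the product together. This way of viewing an associative product is due to Livernet and Loday, see \cite{MR}.

\begin{proposition}\label{prop:class}
If $\Q$ is versal at $0$, then every $G$-invariant formal star product $\star$ on $A^\xi$ is equivariantly equivalent to $\star_{\xi(\hbar)}$ for some formal path through $\xi$.
\end{proposition}

\begin{proof}
Let $\pi(\star)$ be the pair of operations
\[
f\bullet g=\tfrac12(f\star g+g\star f)\,,\qquad\langle f,g\rangle=\tfrac1{\I\hbar}(f\star g-g\star f)\,.
\]
It determines $\star$ and reduces to $\pi_\xi$ modulo $\hbar$. The second operation is a Lie bracket that acts by derivations of the first, and
\[
(f\bullet g)\bullet h-f\bullet(g\bullet h)=-\tfrac{\hbar^2}4\langle g,\langle f,h\rangle\rangle\,.
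\]
Suppose that $\pi(\star)-\pi(\star_{\xi(\hbar)})=\hbar^k\Delta+O(\hbar^{k+1})$ with $k\ge1$. For $k=1$ this holds with the constant path. Subtracting the above identities for the two products shows that $\Delta$ is a cocycle. By Lemma~\ref{lem:versal}, $\Delta=\partial_\eta\pi_\xi+\delta_\xi T$.

Both $\Delta$ and $\partial_\eta\pi_\xi$ are invariant, so the possible $T$ form a $G$-stable affine space. Two of them differ by a derivation. Hence restriction to $V=\operatorname{span}(y_1,\dots,y_m)$ embeds this affine space in the rational $G$-module $\operatorname{Hom}(V,A)$, and averaging over $K$ gives an equivariant $T$.

Replacing $\xi(\hbar)$ by $\xi(\hbar)+\hbar^k\eta$ adds $\hbar^k\partial_\eta\pi_\xi$ to $\pi(\star_{\xi(\hbar)})$ modulo $\hbar^{k+1}$. Transporting $\star$ by $\id+\hbar^kT$ subtracts $\hbar^k\delta_\xi T$ from $\pi(\star)$ modulo $\hbar^{k+1}$. After these changes the two pairs agree modulo $\hbar^{k+1}$. The process converges $\hbar$-adically.
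\end{proof}

\section{Continuity}\label{sec:continuity}\label{sec:cont}

In this section we pass from formal star products to strict quantizations. The general statement is the following.

\begin{theorem}\label{thm:general}
Let $\Q$ be a $G$-family with reduced fibre $A^\xi$, let $X=\Spec A^\xi$, and let $\xi(\hbar)$ be a formal path through $\xi$.
\begin{enumerate}
\item The product $\star_{\xi(\hbar)}$ is continuous, and it is the expansion of a $G$-invariant strict quantization of $X$.
\item Let $T$ be an equivariant equivalence from $\star_{\xi(\hbar)}$ to a continuous formal star product $\star$. Assume that $A^G=\C$, or that all $T_k$ preserve the spaces $F_n$. Then $\star$ is also the expansion of a $G$-invariant strict quantization of $X$.
\end{enumerate}
\end{theorem}

We estimate the maps $B_{\alpha,k}$ in Subsection~\ref{sub:estimates} and describe the topology of $\Hol(X)$ in Subsection~\ref{sub:topology}. The rescaling factors are constructed in Subsection~\ref{sub:cutoff}, and the theorem is proved in Subsection~\ref{sub:products}.

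\subsection{Estimates for the structure constants}\label{sub:estimates}

For an integer $N\ge1$ define a norm on $A[s,t]$ by
\[
\Big\|\sum c_{\alpha,k,I}\,s^\alpha t^kx^I\Big\|_N=\sum\abs{c_{\alpha,k,I}}\,N^{-k}\qquad(I\text{ standard})\,,
\]
and transfer it to $\Q$ by $\Phi_0$. Its restriction to $A$ is independent of $N$ and is denoted by $\norm{\,\cdot\,}$. Constants in this subsection do not depend on $N$. For a word $w=(w_1,\dots,w_l)$ in the letters $1,\dots,m$ let $\hat w=\hat x_{w_1}\cdots\hat x_{w_l}$, and let $\deg w$ be the sum of the degrees of the factors. Note that $l\le\deg w$.

\begin{lemma}\label{lem:word}
There is a $C$ such that $\norm{\hat w}_N\le C^N$ whenever $\deg w\le N$.
\end{lemma}

We use weights for which leading monomials dominate, as in Grauert's division theorem \cite{Grauert}, together with a small additional weight for each inversion of a word.

\begin{proof}
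Let $c$ bound the degrees of the relations \eqref{eq:rel1} and \eqref{eq:rel2}. By choosing $\rho_1,\dots,\rho_m\ge1$ successively large enough we achieve
\begin{equation}\label{eq:rho}
\E^c\sum\nolimits_J\abs{c_{MJ}}\,\rho^{J}\le\tfrac12\rho^M\qquad(M\in\mathcal M)\,.
\end{equation}
Expand each $r_{ij}$ and each $r_M$ as $\sum c_{\alpha,k,I}s^\alpha t^k\hat x^I$ with $I$ standard, and let $\beta$ bound the finitely many sums $\sum\abs{c_{\alpha,k,I}}\rho^I$. Choose $0<\delta\le1$ with
\begin{equation}\label{eq:delta}
\delta\beta\,(c\,\E^{2c}+\E^c)\le\tfrac12\,.
\end{equation}
None of these choices involves $N$. Now put
\[
\Big|\sum c_{\alpha,k,I}\,s^\alpha t^k\hat x^I\Big|=\sum\abs{c_{\alpha,k,I}}\,\delta^{\abs\alpha}(\delta/N)^k\rho^I\,,\qquad
W(w)=\rho_{w_1}\cdots\rho_{w_l}\,(1+1/N)^{\inv w}\,,
\]
where $\inv w$ is the number of pairs $i<j$ with $w_i>w_j$. We claim that
\begin{equation}\label{eq:claim}
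\abs{\hat w}\le W(w)\qquad\text{if }\deg w\le N\,.
\end{equation}
This implies the lemma, because $\inv w\le N^2$ gives $W(w)\le(\E\max_j\rho_j)^N$, and $\norm{\hat w}_N\le\delta^{-N}\abs{\hat w}$.

We prove \eqref{eq:claim} by induction, first on $\deg w$, then on the exponent of the commutative monomial underlying $w$ with respect to $\prec$, and then on $\inv w$. Among words of degree at most $N$, replacing a block of consecutive letters by a block of at most $c$ letters creates at most $cN$ inversions. So it increases $(1+1/N)^{\inv}$ by a factor of at most $\E^c$.

Let $w'$ and $w''$ be rearrangements of $w$ that differ by a swap of adjacent letters. By \eqref{eq:rel1} we have $\hat w'-\hat w''=\pm t\,\hat u\,r_{ij}\hat v$, or this difference is zero. After expanding $r_{ij}$, only words of degree less than $\deg w$ occur. The induction hypothesis yields
\begin{equation}\label{eq:swap}
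\abs{\hat w'-\hat w''}\le\delta\beta\,\E^c\,W(w')/N\,.
\end{equation}

If $w$ is not ordered, one swap removes one inversion. By induction, \eqref{eq:swap} and \eqref{eq:delta},
\[
\abs{\hat w}\le\Big(\frac N{N+1}+\frac1{2N}\Big)W(w)\le W(w)\,.
\]
If $w$ is ordered, then $\hat w=\hat x^I$ and $W(w)=\rho^I$. For standard $I$ we have equality in \eqref{eq:claim}. Otherwise pick $M\in\mathcal M$ with $I-M\in\mathbb N_0^m$. At most $cN$ swaps turn $\hat x^I$ into $\hat x^M\hat x^{I-M}$, and every intermediate word has $W\le\E^c\rho^I$. So \eqref{eq:swap} gives
\[
\abs{\hat x^I-\hat x^M\hat x^{I-M}}\le c\,\delta\beta\,\E^{2c}\rho^I\,.
\]
Insert \eqref{eq:rel2}. The words $\hat x^J\hat x^{I-M}$ have at most $cN$ inversions and their exponents precede $I$. By induction and \eqref{eq:rho} they contribute at most $\frac12\rho^I$. Every term of $r_M\hat x^{I-M}$ is a non-constant monomial in $s,t$ times a word of smaller degree with at most $cN$ inversions. These terms contribute at most $\delta\beta\,\E^c\rho^I$. By \eqref{eq:delta} the total is at most $\rho^I$.
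\end{proof}

For homogeneous $a,b\in\Q$ with $\deg a+\deg b\le N$ and for $g\in K$ we obtain
\begin{equation}\label{eq:bounds}
\norm{ab}_N\le C^N\norm a_N\norm b_N\,,\qquad\norm{g\cdot a}_N\le C^N\norm a_N\,.
\end{equation}
For the second estimate, note that $g\cdot\hat x^I$ is a combination of words of degree $\deg I$ whose coefficients have absolute sum at most $C^N$, uniformly in $g\in K$. Reducing modulo $(s,t)$ gives the second estimate on $A$, and hence on $A[s,t]$.

\begin{proposition}\label{prop:Phi}
On elements of degree at most $N$, the maps $\Phi$ and $\Phi^{-1}$ and all isotypic projections $\Pi_\nu$ have norm at most $C^N$ with respect to $\norm{\,\cdot\,}_N$.
\end{proposition}

\begin{proof}
Let $V_\nu$ be the irreducible module of highest weight $\nu$, with a $K$-invariant inner product and a unit highest weight vector $v_\nu$, and let $d_\nu=\dim V_\nu$. By the Schur orthogonality relations, the operator
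\[
P_\nu=d_\nu\int_K\overline{(gv_\nu,v_\nu)}\,g\D g
\]
is the orthogonal projection onto $\C v_\nu$ on $V_\nu$, and is zero on all other irreducible modules. So on any rational module its values are $U$-invariant, and $\Pi_\nu=d_\nu\int_KgP_\nu g^{-1}\D g$. The maps $\Phi^{\pm1}$ are equivariant and agree with $\Phi_0^{\pm1}$ on $U$-invariants. Therefore
\[
\Phi^{\pm1}=\sum_\nu d_\nu\int_Kg\,\Phi_0^{\pm1}P_\nu\,g^{-1}\D g\,.
\]
A highest weight that occurs in degree at most $N$ is a sum of at most $N$ of the weights $\nu_1,\dots,\nu_p$. Thus the number of such $\nu$ and, by Weyl's formula, the dimensions $d_\nu$ are bounded by a polynomial in $N$. Since $\Phi_0$ is an isometry, the claim follows from \eqref{eq:bounds}.
\end{proof}

Together with \eqref{eq:B} and \eqref{eq:bounds} this gives the estimate announced in the introduction.

\begin{corollary}\label{cor:B}
For $a\in A_n$ and $b\in A_{n'}$ with $N=n+n'\ge1$,
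\[
\sum_{\alpha,k}N^{-k}\norm{B_{\alpha,k}(a,b)}\le C^N\norm a\,\norm b\,.
\]
\end{corollary}

\subsection{Characterizing the topology}\label{sub:topology}

For $R\ge1$ and $a=\sum_na_n\in A$ with $a_n\in A_n$ let $\tnorm a_R=\sum_nR^n\norm{a_n}$.

\begin{proposition}\label{prop:topology}
Let $A^\xi$ be reduced and $X=\Spec A^\xi$. The norms $\tnorm{\,\cdot\,}_R$ define the topology of locally uniform convergence on $A^\xi=\C[X]$. In particular the completion is $\Hol(X)$.
\end{proposition}

\begin{proof}
Let $a\in A_n$ and write $\Phi(a)=\sum c_{\alpha,k,I}s^\alpha t^k\hat x^I$. As a function on $X$, we have $a=\sum c_{\alpha,0,I}\,\xi^\alpha y^I$, and $\sum\abs{c_{\alpha,0,I}}\le C^n\norm a$ by Proposition~\ref{prop:Phi}. So for every compact $L\subseteq X$ there is an $R$ with $\sup_L\abs a\le\tnorm a_R$ on $A$.

Conversely, $y^I$ is the value of $\Phi^{-1}(\hat x^I)$ at $s=\xi$, $t=0$. Lemma~\ref{lem:word} and Proposition~\ref{prop:Phi} give $\tnorm{y^I}_R\le(CR)^{\deg I}$ for all $I$. By Lemma~\ref{lem:criterion} the norms $\tnorm{\,\cdot\,}_R$ are continuous for locally uniform convergence.
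\end{proof}

We will use this as follows. Suppose that a bilinear map $M$ sends $A_n\times A_{n'}$ to $A_{\le n+n'}$, with norm at most $C^{n+n'}$. Then
\begin{equation}\label{eq:equi}
\tnorm{M(a,b)}_R\le\tnorm a_{CR}\,\tnorm b_{CR}\,.
\end{equation}
So maps of this kind with a common $C$ extend to an equicontinuous set of bilinear maps on $\Hol(X)$.

\subsection{An entire cut-off function}\label{sub:cutoff}

The following function is a variant of Newman's example \cite{Newman}.

\begin{lemma}\label{lem:E}
There is an entire function $E$ with $E(0)=1$ such that $z^rE(z)$ is bounded on $\{\abs{\arg z}\le\pi-\varepsilon\}$ for all $r\in\mathbb N_0$ and $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $E(z)$ be the multiple of $\int_0^\infty\exp(-zu-u\log u-u^{-1/2})\D u$ with $E(0)=1$. In the sector $\abs{\arg u}\le(\pi-\varepsilon)/2$, the function $\RE(u\log u)$ is bounded below and grows faster than linearly, and $\RE u^{-1/2}\ge\abs{2u}^{-1/2}$. So $E$ is entire, and for $\abs{\arg z}\le\pi-\varepsilon$ we may rotate the path of integration to the ray $\arg u=-\frac12\arg z$. On this ray $\RE(zu)\ge\abs{zu}\sin(\varepsilon/2)$. Since $\exp(-(2v)^{-1/2})\le Cv^r$ for $v>0$, we get
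\[
\abs{E(z)}\le C\int_0^\infty v^r\,\E^{-\abs zv\sin(\varepsilon/2)}\D v\le C\abs z^{-r-1}\,.\qedhere
\]
\end{proof}

Define holomorphic functions on $\C^\times$ by $\ell_0=0$ and
\[
\ell_n(\hbar)=\int_{1/n}^1E(u/\hbar)\,\frac{\mathrm du}u\quad(n\ge1)\,,\qquad\gamma_n(\hbar)=\exp\big(n\,\ell_n(\hbar)/d\big)\,.
\]
The $\gamma_n$ have no zeros, and $\gamma_0=\gamma_1=1$.

\begin{lemma}\label{lem:gamma}
On every test set there is a $C$ such that, for all $n$,
\begin{equation}\label{eq:gamma}
C^{-n}(1+n\abs\hbar)^{n/d}\le\abs{\gamma_n(\hbar)}\le C^n(1+n\abs\hbar)^{n/d}\,.
\end{equation}
For every $r\ge1$ and $\varepsilon$ there is a $C$ such that $\abs{\ell_n(\hbar)}\le C(n\abs\hbar)^r$ on $\Sigma_\varepsilon$ for all $n$.
\end{lemma}

\begin{proof}
If $\hbar$ ranges over a test set and $0<u\le1$, then $z=u/\hbar$ stays in a bounded set or in a sector as in Lemma~\ref{lem:E}. In both cases $\abs{E(z)-(1+\abs z)^{-1}}\le C\abs z(1+\abs z)^{-2}$. Integrating against $\mathrm du/u$ gives
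\[
\Big|\ell_n(\hbar)-\log\frac{1+n\abs\hbar}{1+\abs\hbar}\Big|\le C\int_0^\infty\frac{\abs\hbar\D u}{(\abs\hbar+u)^2}=C
\]
for $n\geq1$, and \eqref{eq:gamma} follows. The second claim follows by integrating $\abs{E(u/\hbar)}\le C(\abs\hbar/u)^r$.
\end{proof}

The same function gives a version of the Borel--Ritt theorem \cite[\S9]{Wasow} on $\C^\times$. It is important that the first bound below does not depend on the coefficients.

\begin{lemma}\label{lem:BR}
Let $D_1,D_2,\dots$ be elements of a Banach space and $m_k=\max(1,\norm{D_k})$. Then
\[
S(\hbar)=\sum_{k\ge1}\hbar^kD_k\Big(1-E\Big(\frac1{k!\,m_k\hbar}\Big)\Big)
\]
is holomorphic on $\C^\times$. On every test set $\norm{S(\hbar)}\le C$, where $C$ depends only on the test set. For $r\ge1$ and $\hbar\in\Sigma_\varepsilon$,
\[
\Big\|S(\hbar)-\sum_{1\le k<r}\hbar^kD_k\Big\|\le C\,\big(\max_{k\le r}m_k\big)^{r+1}\abs\hbar^r\,,
\]
where $C$ depends only on $r$ and $\varepsilon$.
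\end{lemma}

\begin{proof}
On a test set the arguments $z$ of $E$ satisfy $\abs{1-E(z)}\le C\abs z$. So the $k$-th term has norm at most $C\abs\hbar^{k-1}/k!$. This proves holomorphy and the first bound, and it shows that the terms with $k>r$ contribute at most $C\abs\hbar^r$ on $\Sigma_\varepsilon$. The term with $k=r$ has norm at most $Cm_r\abs\hbar^r$. For $k<r$, the $k$-th term differs from $\hbar^kD_k$ by at most $Cm_k(k!\,m_k\abs\hbar)^r$, by Lemma~\ref{lem:E}.
\end{proof}

\subsection{The strict products}\label{sub:products}

\begin{proof}[Proof of Theorem~\ref{thm:general}, part i.)]
Lemma~\ref{lem:BR} gives a holomorphic map $\zeta\colon\C^\times\to\C^q$ that is bounded on test sets and has the asymptotic expansion $\xi(\hbar)$ on every $\Sigma_\varepsilon$. Let $\Gamma_\hbar$ act on $A_n$ by $\gamma_n(\hbar)$, and define
\begin{equation}\label{eq:product}
a*_\hbar b=\Gamma_\hbar\big(\Gamma_\hbar^{-1}a\circ_{\zeta(\hbar),\I\hbar}\Gamma_\hbar^{-1}b\big)\,.
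\end{equation}
This is an associative $G$-invariant product on $A$ with unit $1$. Let $a\in A_n$ and $b\in A_{n'}$ have norm $1$, with $N=n+n'\ge1$. Then
\[
a*_\hbar b=\sum_{\alpha,k}\zeta(\hbar)^\alpha(\I\hbar)^k\,\frac{\gamma_j(\hbar)}{\gamma_n(\hbar)\gamma_{n'}(\hbar)}\,B_{\alpha,k}(a,b)\,,\qquad j=N-\deg s^\alpha-dk\geq0\,.
\]

We first bound this on a test set. Put $\omega_n=1+n\abs\hbar$. Since $j\le N-dk$, we have $(N\abs\hbar)^k\omega_j^{j/d}\le\omega_N^{N/d}$. Since $\omega_n\ge(n/N)\,\omega_N$, we have
\[
\omega_n^n\,\omega_{n'}^{n'}\ge(n/N)^n(n'/N)^{n'}\omega_N^N\ge2^{-N}\omega_N^N\,.
\]
So \eqref{eq:gamma} gives $(N\abs\hbar)^k\abs{\gamma_j}/\abs{\gamma_n\gamma_{n'}}\le C^N$, and Corollary~\ref{cor:B} gives
\begin{equation}\label{eq:key}
\norm{a*_\hbar b}\le C^N\,.
\end{equation}
By \eqref{eq:equi} the products extend to $\Hol(X)$ and are equicontinuous on test sets. The extensions are associative and invariant by density. For $f,g\in\Hol(X)$, the map $\hbar\mapsto f*_\hbar g$ is a locally uniform limit of holomorphic maps, hence holomorphic.

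It remains to identify the expansion. Let $C_k$ be the coefficients of $\star_{\xi(\hbar)}$, and fix $r\ge1$ and $\varepsilon$. Constants may now depend on $r$ and $\varepsilon$, so fixed powers of $N$ can be absorbed into $C^N$. By \eqref{eq:equi} it suffices to prove
\begin{equation}\label{eq:remainder}
\norm{C_k(a,b)}\le C^N\quad(k\le r)\,,\qquad\Big\|a*_\hbar b-\sum_{k<r}\hbar^kC_k(a,b)\Big\|\le C^N\abs\hbar^r\quad(\hbar\in\Sigma_\varepsilon)\,.
\end{equation}
Let $\zeta_r(\hbar)$ be the truncation of $\xi(\hbar)$ after order $r$. The polynomial $P(\hbar)=a\circ_{\zeta_r(\hbar),\I\hbar}b$ has the Taylor coefficients $C_k(a,b)$ for $k\le r$. By Corollary~\ref{cor:B} it is bounded by $C^N$ on the disc $\abs\hbar\le2/N$. Cauchy's estimates give the first inequality in \eqref{eq:remainder}. For $\abs\hbar\le1/N$ they also give the second one with $P(\hbar)$ in place of $a*_\hbar b$.

Let $\hbar\in\Sigma_\varepsilon$ with $\abs\hbar\le N^{-2}$. Since $\abs\alpha\le N$, we have $\abs{\zeta(\hbar)^\alpha-\zeta_r(\hbar)^\alpha}\le C^N\abs\hbar^r$. By Lemma~\ref{lem:gamma}, the modulus of $j\ell_j-n\ell_n-n'\ell_{n'}$ is at most $CN^2\abs\hbar\le C$, and also at most $CN^{r+1}\abs\hbar^r$. Hence
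\[
\Big|\frac{\gamma_j}{\gamma_n\gamma_{n'}}-1\Big|\le CN^{r+1}\abs\hbar^r\,.
\]
As $\abs\hbar^k\le N^{-k}$, Corollary~\ref{cor:B} now gives $\norm{a*_\hbar b-P(\hbar)}\le C^N\abs\hbar^r$. This proves \eqref{eq:remainder} in this range.

If $\abs\hbar\ge N^{-2}$, then $1\le N^{2r}\abs\hbar^r$. In this range the second inequality in \eqref{eq:remainder} follows from the first one and \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, part ii.)]
By Lemma~\ref{lem:automatic} the $T_k$ are continuous. So $\log T=\sum_{k\ge1}\hbar^kD_k$ with continuous equivariant $D_k$, and $D_k1=0$.

We claim that there is a decomposition $A=\bigoplus_nA_{(n)}$ into finite dimensional $G$-modules such that $A_{(0)}=\C$, every $D_k$ maps $A_{(n)}$ into $A_{(\le n)}$, and the norms
\[
p_R(a)=\sum\nolimits_nR^n\norm{a_{(n)}}\qquad(R\ge1)
\]
define the topology of $\C[X]$. If the $T_k$ preserve the filtration, take $A_{(n)}=A_n$.

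If $A^G=\C$, let $\abs\nu$ be the sum of the coordinates of $\nu$ in the basis of fundamental weights. Let $A_{(n)}$ be the sum of the isotypic components with $\abs\nu=n$, which is preserved by the $D_k$. None of $\nu_1,\dots,\nu_p$ is zero, so there is a $c$ such that $V_\nu$ occurs in $A_l$ only if $l\le c\abs\nu$ and $\abs\nu\le cl$. Hence $A_{(n)}$ is finite dimensional and $\tnorm a_R\le p_{R^c}(a)$. Only polynomially many $\nu$ occur in $A_l$, so Proposition~\ref{prop:Phi} gives $p_R(a)\le\tnorm a_{CR^c}$. This proves the claim.

Give $\operatorname{Hom}_G(A_{(n)},A_{(\le n)})$ the operator norm for $p_1$. By continuity the restriction of $D_k$ to $A_{(n)}$ has norm at most $C^{n+1}$, with $C$ depending on $k$. Apply Lemma~\ref{lem:BR} to these restrictions, separately for each $n$. This defines equivariant operators $S_\hbar$ on $A$ with $S_\hbar1=0$ and
\[
p_R(S_\hbar a)\le C\,p_R(a)\,,\qquad p_R\Big(S_\hbar a-\sum_{1\le k<r}\hbar^kD_ka\Big)\le C\abs\hbar^r\,p_{CR}(a)\,.
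\]
The first estimate holds on every test set, and the second one on $\Sigma_\varepsilon$. Thus $S_\hbar$ extends to a regular family on $\Hol(X)$ with expansion $\log T$.

The first estimate has the same norm on both sides. Therefore the exponential series $T_\hbar^{\pm1}=\exp(\pm S_\hbar)$ converge uniformly on test sets and define mutually inverse operators. On $\Sigma_\varepsilon$ they satisfy
\[
p_R\Big(T_\hbar^{\pm1}a-\sum_{l<r}\frac{(\pm S_\hbar)^la}{l!}\Big)\le\E^C\,p_R(S_\hbar^ra)\,,
\]
and the operators $\hbar^{-r}S_\hbar^r$ are equicontinuous there. So $T_\hbar^{\pm1}$ is regular with expansion $T^{\pm1}$. With $*_\hbar$ from part \textit{i.)}, the products $T_\hbar(T_\hbar^{-1}f*_\hbar T_\hbar^{-1}g)$ form a $G$-invariant strict quantization with expansion $\star$.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{main:1} and~\ref{main:2}]
Passing to the universal cover of $G$ changes neither the orbit nor the meaning of invariance. Let $\Q$ and $\xi$ be as in Proposition~\ref{prop:family}, and identify $\Hol(X)$ with $\Hol(\orb)$ by \eqref{eq:hartogs}.

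Part \textit{i.)} of Theorem~\ref{thm:general}, applied to the constant path, gives Main Theorem~\ref{main:1} except for the commutator formula. The equivariant map $\Phi^{-1}\circ\mu$ takes values in $A_1\oplus\C[s,t]_1$. The module $\g$ has no trivial quotient, so the values lie in $A_1$, and $\Phi^{-1}\mu(Z)=Z$. Hence the commutator with $Z$ for any product $\circ_{\zeta,\tau}$ is $\tau$ times the action of $Z$, that is $\tau\{Z,\,\cdot\,\}$. Since $\gamma_1=1$ and $\Gamma_\hbar$ is equivariant, \eqref{eq:product} gives $Z*_\hbar f-f*_\hbar Z=\I\hbar\{Z,f\}$.

By Proposition~\ref{prop:class}, an invariant formal star product $\star$ on $\C[\orb]$ is equivariantly equivalent to some $\star_{\xi(\hbar)}$, and the latter is continuous. If $\star$ is continuous too, part \textit{ii.)} of Theorem~\ref{thm:general} applies because $A^G=\C$. Conversely, the expansion of a strict quantization is continuous by definition.
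\end{proof}

Theorem~\ref{thm:general} also applies to the two classical examples, whose series converge only under growth conditions.

\begin{corollary}
For every finite dimensional complex Lie algebra $\mathfrak a$, the Gutt star product is the expansion of a strict quantization on the space of all entire functions on $\mathfrak a^*$. The Moyal product is the expansion of an $\mathrm{Sp}_{2n}(\C)$-invariant strict quantization on the space of all entire functions on $\C^{2n}$.
\end{corollary}

\begin{proof}
In the first case let $\Q$ be generated over $\C[t]$ by $\mathfrak a$, in degree $1$, with relations $YZ-ZY=t[Y,Z]$. This is a family of weight $1$ for the trivial group. In the second case let $\Q$ be the homogenized Weyl algebra, an $\mathrm{Sp}_{2n}(\C)$-family of weight $2$. In both cases $q=0$. The star product in question is the pullback, at $t=\I\hbar$, of the product of $\Q$ by the symmetrization map $\sigma\colon A[t]\to\Q$. It is bidifferential, hence continuous. The equivalence given by $\sigma^{-1}\circ\Phi$ is equivariant and does not raise degrees, so Theorem~\ref{thm:general} applies.
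\end{proof}

\subsection{The obstruction at \texorpdfstring{$\hbar=0$}{h=0}}

We show that the finite dimensional representations of $\mathfrak{sl}_2$ force too many zeros on certain structure constants.

\begin{proof}[Proof of Main Theorem~\ref{main:4}]
Suppose that such a family $*_\hbar$ exists. Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$. On $\orb$ we have $h^2+4ef=c_0$ with a constant $c_0\neq0$. The module $\C[\orb]$ is the direct sum of the irreducible modules of dimensions $2n+1$, each occurring once, with highest weight vector $e^n$ and lowest weight vector $f^n$.

Averaging over $K$ defines a continuous projection $\av\colon\Hol(\orb)\to\C$. Put $\varphi_n(\hbar)=\av(e^n*_\hbar f^n)$. Averaging over the $K$-orbit that is a round sphere, on which $h/\sqrt{c_0}$ is uniformly distributed in $[-1,1]$, gives
\begin{equation}\label{eq:lower}
\abs{\varphi_n(0)}=\abs{c_0/4}^n\int_0^1(1-x^2)^n\D x\ge\frac{\abs{c_0/4}^n}{n+1}\,.
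\end{equation}
By the Banach--Steinhaus theorem the products are equicontinuous on every smaller closed disc. So $\abs{\varphi_n}\le C^{n+1}$ on such a disc.

Invariance and Schur's lemma give holomorphic functions $\kappa$, $c$ and $a_n$ of $\hbar$ with
\begin{gather*}
Y*_\hbar Z-Z*_\hbar Y=\kappa\,[Y,Z]\,,\qquad h*_\hbar h+2\,e*_\hbar f+2\,f*_\hbar e=c\,,\\
e^{*_\hbar n}=a_ne^n\,,\qquad f^{*_\hbar n}=a_nf^n\,.
\end{gather*}
The same $a_n$ occurs twice because an element of $G$ maps $e$ to $-f$. Moreover $\kappa=\I\hbar+O(\hbar^2)$, $c(0)=c_0$ and $a_n(0)=1$.

In the enveloping algebra of $\mathfrak{sl}_2$, the invariant component of $e^nf^n$ is a polynomial of degree at most $n$ in the Casimir element $\Omega=h^2+2ef+2fe$. It differs from $e^nf^n$ by a sum of commutators. In the irreducible module of dimension $k\le n$ we have $e^n=0$ and $\Omega=k^2-1$, so taking traces shows that the polynomial vanishes at $k^2-1$. It therefore equals $b_n\prod_{k=1}^n(\Omega+1-k^2)$ for a constant $b_n$.

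If $\kappa(\hbar)\neq0$, then $Z\mapsto Z/\kappa$ extends to an equivariant homomorphism from the enveloping algebra to $(\Hol(\orb),*_\hbar)$. Applying it gives
\[
a_n^2\,\varphi_n=b_n\prod_{k=1}^n\big(c+\kappa^2-k^2\kappa^2\big)\,.
\]
By continuity this holds on the whole disc, and $b_n\neq0$ by \eqref{eq:lower}. Use $u=\kappa/\sqrt{c+\kappa^2}$ as a coordinate on a small closed disc $\abs u\le\delta$. The right hand side has a simple zero at $u=1/k$ for every $k$ with $1/\delta<k\le n$. The zeros of $a_n^2$ have even order, so $\varphi_n$ vanishes at all these points. Jensen's formula yields
\[
\abs{\varphi_n(0)}\le C^{n+1}\prod_{1/\delta<k\le n}\frac1{k\delta}\,,
\]
which contradicts \eqref{eq:lower} for large $n$.
\end{proof}

\section{Quantizing real coadjoint orbits}\label{sec:real}

In this section $G$ is a real connected semisimple Lie group and $\orb$ is its coadjoint orbit through $\lambda\in\g^*$. We restrict the complex results to $\orb$ by the method of \cite[Section 4]{Schmitt}.

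Let $\hat G$ be the adjoint group of $\hat\g=\g\otimes\C$ and let $\hat\orb$ be its orbit through $\lambda$. The group $G$ acts on $\hat\orb$ through $\hat G$. The manifold $\hat\orb$ is connected, and its tangent spaces along $\orb$ are the complexifications of those of $\orb$. Hence restriction from $\Hol(\hat\orb)$ to functions on $\orb$ is injective. It is $G$-equivariant and preserves Poisson brackets. Its image is $\mathcal A(\orb)$, which we endow with the topology of $\Hol(\hat\orb)$. A strict quantization on $\mathcal A(\orb)$ is a regular family of associative products with unit $1$ whose expansion is a formal star product.

\begin{proof}[Proof of Main Theorem~\ref{main:3}]
For the first statement, transport the products of Main Theorem~\ref{main:1} from $\Hol(\hat\orb)$ to $\mathcal A(\orb)$.

Let $\lambda$ be semisimple and let $\star$ be a $G$-invariant bidifferential star product on $\orb$. The invariant bidifferential operators on $\orb$ correspond to the $G_\lambda$-invariant elements of $(\mathscr U\hat\g/\mathscr U\hat\g\cdot\hat\g_\lambda)^{\otimes2}$, where $\mathscr U\hat\g$ is the enveloping algebra. The invariant holomorphic bidifferential operators on $\hat\orb$ correspond to its $\hat G_\lambda$-invariant elements. These correspondences are compatible with restriction \cite[Sections 1.2 and 4.3]{Schmitt}.

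A $G_\lambda$-invariant element is $\hat\g_\lambda$-invariant. It is then $\hat G_\lambda$-invariant, because the stabilizer of a semisimple element is connected. So the coefficients of $\star$ extend to $\hat G$-invariant holomorphic bidifferential operators on $\hat\orb$. The extensions are continuous and preserve $\C[\hat\orb]$. They form a formal star product, since restriction is injective. Apply Main Theorem~\ref{main:2} and restrict to $\orb$.
\end{proof}

In particular, the star products of Wick type on compact orbits that are studied in \cite{Schmitt} are expansions of families without poles. The generalized Wick rotation of \cite{Schmitt} also carries over to all orbits, since the products are constructed on $\hat\orb$.

\begin{corollary}
Let $\orb$ and $\orb'$ be coadjoint orbits of two real forms of $\hat\g$ that lie in the same complex orbit. Then the Fr\'echet algebras $(\mathcal A(\orb),*_\hbar)$ and $(\mathcal A(\orb'),*_\hbar)$ obtained from a strict quantization of that orbit are isomorphic for every $\hbar\neq0$.
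\end{corollary}

\end{document}
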